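\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KHI}{\mathit{KHI}}

\title{Conjugation symmetry and Saveliev's $\nu$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saveliev proposed in 1998 that a certain signed sum $\nu(Y)$ of the Betti numbers of instanton Floer homology should be a homology cobordism invariant. We show that it is not. We first interpret $\nu(Y)$ as the trace of the conjugation symmetry studied by Baldwin and Sivek, and develop tools for computing this trace. We then use them to find an irreducible homology sphere with $\nu=-2$ which bounds a smooth acyclic 4-manifold, and to prove that $\nu$ is unbounded above and below on every homology cobordism class.
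\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In \cite{saveliev-cobordism}, Saveliev associated to each integer homology sphere $Y$ the integer
\begin{equation}\label{eq:nu}
\nu(Y)=b_0(Y)-b_1(Y)-b_2(Y)+b_3(Y).
\end{equation}
Here $b_j(Y)=\dim I_j(Y;\Q)$ is the rank of Floer's instanton homology in grading $j\in\Z/8\Z$, which depends only on $j$ mod $4$ \cite{froyshov}. (See Remark~\ref{rem:convention} for grading conventions.) The invariant $\nu$ lifts the Rokhlin invariant, changes sign with the orientation, and agrees with the Neumann--Siebenmann invariant on Seifert fibered homology spheres \cite{saveliev-brieskorn}.

Saveliev found that instanton homology is 2-periodic for several families of homology spheres which bound acyclic 4-manifolds, and on this basis he proposed that $\nu$ is a homology cobordism invariant. That would have disproved the triangulation conjecture. Manolescu \cite{manolescu} later did so with a different invariant, leaving the question about $\nu$ unanswered. The strongest evidence in its favor is a recent theorem of Daemi, Lidman, Miller Eismeier, and Saveliev:

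\begin{theorem}[{\cite[Theorem~1.1 and Corollary~1.2]{dlms}}]\label{thm:dlms}
If $Y$ bounds a Mazur manifold, then $I_j(Y)\cong I_{j+2}(Y)$ for all $j$. In particular, $\nu(Y)=0$.
\end{theorem}

In this paper we answer Saveliev's question in the negative.

\begin{theorem}[Theorem~\ref{thm:Z}]\label{thm:main}
There is an irreducible homology sphere $Z$ which bounds a smooth acyclic 4-manifold without 3-handles, and for which
\[ (b_0,b_1,b_2,b_3)(Z)=(31,23,32,22). \]
Thus $\nu(Z)=-2$, and $\nu$ is not a homology cobordism invariant.
\end{theorem}

\noindent It follows as well that $\nu$ mod $k$ is not a homology cobordism invariant for any $k>2$.

Our starting point is the conjugation symmetry of Baldwin and Sivek \cite[\S2]{bs-concordance2}. They change signs in two of the four gradings mod $4$. The resulting involution negates the eigenvalues of the operators $\mu(\Sigma)$, and it intertwines cobordism maps in a way dictated by their degrees. Formula \eqref{eq:nu} is half the trace of one such involution. We therefore study its trace on framed instanton homology, recorded by the Gaussian integer
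\[ Q(Y)=\sum_{j\in\Z/4\Z} i^j\dim I^\#_j(Y), \]
which is multiplicative under connected sum.

Unlike the Euler characteristic, $Q$ is not additive in exact triangles. We get around this by building $Z$ from two figure eight knot exteriors. Each of them splits the relevant triangles into direct summands, and in each summand we can find the ranks of the maps by counting dimensions. Conjugation symmetry supplies the initial condition for the most complicated summand. The outcome is that $Q(Z)=1+2i$.

\subsection{Homology cobordism}

Since no power of $1+2i$ is real, taking connected sums with $Z$ moves $\nu$ in both directions.

\begin{theorem}[Theorem~\ref{thm:unbounded}]\label{thm:main-unbounded}
For every homology sphere $Y$, the integers
\[ \nu\big(Y\#(\#^nZ)\big),\qquad n\geq1, \]
are unbounded above and below. Hence so is $\nu$ on every homology cobordism class.
\end{theorem}

Nor can one repair Saveliev's proposal by choosing other coefficients.

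\begin{corollary}\label{cor:linear}
No nonzero linear combination of $b_0,b_1,b_2,b_3$ is a homology cobordism invariant.
\end{corollary}

\begin{proof}
Suppose that $\sum a_jb_j$ is an invariant. It vanishes on $S^3$, and hence on all boundaries of acyclic manifolds. The Brieskorn spheres $\pm\Sigma(2,3,13)$ bound contractible manifolds \cite{akbulut-kirby} and have Betti numbers $(0,1,0,1)$ and $(1,0,1,0)$ \cite{fs-seifert}, so $a_2=-a_0$ and $a_3=-a_1$. The pair $(b_0-b_2,b_1-b_3)$ equals $(-1,1)$ for $Z$, and it equals $(-4,0)$ for $Z\#Z$ by \eqref{eq:sum-formula} below. Thus $a_0=a_1=0$.
\end{proof}

\begin{remark}\label{rem:convention}
We grade as in \cite{scaduto,bs-concordance2}, so that $I_*(\Sigma(2,3,7))$ lies in gradings $3$ and $7$, and $b_j(-Y)=b_{1-j}(Y)$. In Saveliev's convention the signs in $\nu$ are $(-1)^{(j+1)(j+2)/2}$. After shifting or reflecting the grading, these become $\pm(+,-,-,+)$ or $\pm(+,+,-,-)$. The properties $\nu(-Y)=-\nu(Y)$ and $\nu(\Sigma(2,3,7))=1$ then single out \eqref{eq:nu}. In any case, Corollary~\ref{cor:linear} does not depend on conventions.
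\end{remark}

\begin{remark}
The acyclic manifold that we construct is not simply connected. We do not know whether $\nu$ vanishes on the boundary of every contractible 4-manifold.
\end{remark}

\begin{remark}
The choice of $Z$ was guided by an analogy with the immersed curves of Hanselman, Rasmussen, and Watson \cite{hrw}, where conjugation acts as the elliptic involution, but the proofs make no use of Heegaard Floer homology. The closures in Section~\ref{sec:infection} are those of Kronheimer and Mrowka \cite{km-excision}. Li and Ye \cite{li-ye} have used related surgery descriptions to compute the dimension of $I^\#$ for splices with twist knots.
\end{remark}

\subsection*{Organization}
In Section~\ref{sec:trace} we define the trace and state the results that we use from the literature. In Section~\ref{sec:infection} we show that gluing in a figure eight exterior splits $I^\#$, and we compare the traces on $I^\#$ and $I_*$. Section~\ref{sec:twisting} follows the trace through surgery triangles, and Section~\ref{sec:tori} computes the contribution of a thickened torus. We prove Theorem~\ref{thm:main} in Section~\ref{sec:example} and Theorem~\ref{thm:main-unbounded} in Section~\ref{sec:cobordism}.

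\section{The trace of conjugation}\label{sec:trace}

We use complex coefficients throughout. Following \cite[\S2]{bs-concordance2}, a finite-dimensional $\Z/4\Z$-graded vector space $H$ has a conjugation symmetry
\[ c(x_0,x_1,x_2,x_3)=(x_0,x_1,-x_2,-x_3). \]
We define the \emph{trace} of $H$ to be
\[ t(H)=\tr(c|_{H_{\mathrm{even}}})+i\tr(c|_{H_{\mathrm{odd}}})=\sum_j i^j\dim H_j. \]
It is additive under direct sums and multiplicative under tensor products. Raising the grading by $d$ multiplies it by $i^d$, so if $H$ is only relatively graded then $t(H)$ is defined up to a power of $i$. For a homology sphere $Y$, we set
\[ Q(Y)=t(I^\#(Y)),\qquad P(Y)=\tfrac12\,t(I_*(Y))=(b_0-b_2)+i(b_1-b_3). \]
Then
\begin{equation}\label{eq:nu-P}
\nu(Y)=-\operatorname{Im}\big((1-i)P(Y)\big).
\end{equation}

\begin{lemma}\label{lem:conjugation}
Let $A\colon H\to H$ have degree $2$, and let $H^0$ be its generalized kernel. Then $t(H)=t(H^0)$.
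\end{lemma}

\begin{proof}
Both $A$ and $c$ preserve the $\Z/2\Z$ grading, and $cA=-Ac$. So in each parity, $c$ exchanges the generalized eigenspaces of $A$ with eigenvalues $z$ and $-z$. Those with $z\neq0$ therefore contribute nothing to the trace of $c$.
\end{proof}

We now collect the facts that we need about the framed instanton homology $I^\#(Y,w)$, where $w\subset Y$ is a multicurve. Unless another source is given, they are from \cite[\S7]{scaduto}.

The group $I^\#(Y,w)$ has a relative $\Z/4\Z$ grading, which is absolute when $w$ is empty. A cobordism $(W,\omega)$ induces a map, defined up to sign. Once the gradings are made absolute, the cobordism has a degree, which is additive under composition whether or not the map is zero. If the multicurves at both ends are empty, then the degree of $(W,\omega)\colon Y\to Y'$ is
\begin{equation}\label{eq:degree}
-\tfrac32\big(\chi(W)+\sigma(W)\big)+\tfrac12\big(\dim H_1(Y';\Q)-\dim H_1(Y;\Q)\big)+2[\omega]^2 \pmod 4.
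\end{equation}
Handles attached in disjoint regions induce maps which commute up to sign. There is a graded K\"unneth isomorphism
\[ I^\#(Y\#Y',w\cup w')\cong I^\#(Y,w)\otimes I^\#(Y',w'), \]
natural for cobordisms supported in one summand. For homology spheres we have $I^\#_j(-Y)\cong I^\#_{-j}(Y)$, and so
\[ Q(S^3)=1,\qquad Q(-Y)=\overline{Q(Y)},\qquad Q(Y\#Y')=Q(Y)Q(Y'). \]

We use two forms of the surgery exact triangle \cite[\S7.5]{scaduto}, with the bundles arranged as in \cite[\S3, \S6]{bs-concordance2}. If $K\subset Y$ has meridian $m$ and bounds a Seifert surface disjoint from $w$, then
\begin{equation}\label{eq:triangle}
\cdots\to I^\#(Y,w)\to I^\#(Y_{-1}(K),w)\to I^\#(Y_0(K),w\cup m)\to\cdots
\end{equation}
is exact. Its first map comes from the 2-handle cobordism with $\omega=[0,1]\times w$. If $Y$ is a homology sphere and $n\in\Z$, then
\begin{equation}\label{eq:triangle-n}
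\cdots\to I^\#(Y)\to I^\#(Y_n(K))\to I^\#(Y_{n+1}(K))\to\cdots
\end{equation}
is exact. By the adjunction inequality \cite[Theorem~1.16]{bs-lspace}, the first map in \eqref{eq:triangle-n} is zero if $K$ has genus $g\geq1$ and $n>2g-2$.

Framed instanton homology is related to Floer's groups as follows. Let $u$ be the degree-$4$ operator, equal to $4\mu(\pt)$ up to sign, and let $\hat I_*(Y)$ be Fr{\o}yshov's reduced group \cite{froyshov}. The operator $u$ is invertible on $\hat I_*(Y)$.

\begin{theorem}[{\cite[Theorem~1.3]{scaduto}}]\label{thm:scaduto}
If $Y$ is a homology sphere, then
\[ I^\#(Y)\cong H_*(\pt)\oplus\big(H_*(S^3)\otimes\ker(u^2-64)\big) \]
with absolute $\Z/4\Z$ gradings, the kernel being taken on $\bigoplus_{j=0}^3\hat I_j(Y)$. If instead $w$ has odd intersection with some closed oriented surface in $Y$, then
\[ I^\#(Y,w)\otimes H_*(S^4)\cong\ker(u^2-64)\otimes H_*(S^3) \]
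with relative $\Z/4\Z$ gradings, the kernel being taken on $I_*(Y)_w$.
\end{theorem}

In the second case, if the surface is a torus then $u^2=64$ on all of $I_*(Y)_w$; see \cite[\S9.8]{scaduto}. We note that $t(H_*(S^3))=1-i$.

Finally, let $E$ denote the figure eight knot. For coprime $p\neq0$ and $q>0$ we have
\begin{equation}\label{eq:E-dims}
\dim I^\#(S^3_{p/q}(E))=2q+|p|,\qquad \dim I^\#(S^3_0(E),m)=2
\end{equation}
by \cite[Theorem~1.1]{bs-concordance} and \cite[\S10]{bs-concordance2}, while a lens space of order $|p|$ has $\dim I^\#=|p|$. The manifold $S^3_1(E)\cong\Sigma(2,3,7)$ has framed instanton homology of rank one in each of the gradings $0,2,3$ \cite{scaduto}. Since $E$ is amphichiral, it follows that
\begin{equation}\label{eq:E-one}
Q(S^3_1(E))=-i,\qquad Q(S^3_{-1}(E))=i.
\end{equation}

\section{Infection by the figure eight}\label{sec:infection}

Let $C\subset Y$ be a framed knot, with meridian $m$ and framing curve $\ell$. The \emph{infection} $Y(C)$ is obtained by replacing a neighborhood $N(C)$ with the exterior $X_E$ of $E$, so that the meridian of $E$ is glued to $\ell$ and its longitude to $m$. There is no ambiguity about orientations, because $E$ is invertible and amphichiral. Infection does not change homology. If $C\subset S^3$ is an unknot with framing $n$, then
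\begin{equation}\label{eq:unknot}
S^3(C)\cong S^3_{-1/n}(E).
\end{equation}

\subsection{A splitting}

Let $J_+\cup J_-\subset N(C)$ be the Bing double of $C$ with respect to $\ell$, and let $Y^{a,b}$ be the result of $a$-surgery on $J_+$ and $b$-surgery on $J_-$. Doing $(1,-1)$-surgery on two components of the Borromean rings turns the third into $E$, so $Y^{1,-1}\cong Y(C)$. Each of $J_\pm$ by itself is an unknot in a ball, so
\[ Y^{1,\infty}\cong Y^{\infty,\infty}\cong Y^{\infty,-1}\cong Y. \]
We define two negative definite cobordisms
\[ W_1\colon Y^{1,\infty}\to Y^{1,-1},\qquad W_2\colon Y^{1,-1}\to Y^{\infty,-1} \]
by attaching a $(-1)$-framed 2-handle along $J_-$ and a $0$-framed 2-handle along a meridian of $J_+$, respectively. Let $w_C$ be a meridian of $J_-$.

\begin{lemma}\label{lem:splitting}
For any multicurve $w\subset Y\setminus N(C)$, there is a degree-zero projection $\pi_C$ of $I^\#(Y(C),w)$ with
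\[ \im\pi_C\cong I^\#(Y,w),\qquad \ker\pi_C\cong I^\#(Y^{1,0},w\cup w_C) \]
as relatively graded vector spaces. The first isomorphism respects absolute gradings when $w$ is empty. The projections commute with the maps induced by handles attached away from $N(C)$.
\end{lemma}

\begin{proof}
Let $F_1$ and $F_2$ be the maps induced by $W_1$ and $W_2$, with $\omega=[0,1]\times w$. Attaching the two handles in the opposite order factors $W_1\cup W_2$ as
\[ Y^{1,\infty}\to Y^{\infty,\infty}\to Y^{\infty,-1}. \]
Each of these steps is a product cobordism blown up once, with trivial bundle on the exceptional sphere. The blow-up formula therefore gives $F_2F_1=\pm\id$, and we let $\pi_C=\pm F_1F_2$. This is the projection onto $\im F_1$ along $\ker F_2$. When $w$ is empty, $F_1$ has degree zero by \eqref{eq:degree}.

The injection $F_1$ is the first map in the triangle \eqref{eq:triangle} for $J_-\subset Y^{1,\infty}$. The second map in that triangle thus carries $\ker\pi_C$ isomorphically onto $I^\#(Y^{1,0},w\cup w_C)$. Finally, a map induced by handles away from $N(C)$ commutes with $F_1$ and $F_2$ up to sign, so it preserves both $\im F_1$ and $\ker F_2$.
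\end{proof}

If we infect along a framed link $C\cup C'$, then the projections $\pi_C$ and $\pi_{C'}$ commute. We obtain a graded decomposition
\begin{equation}\label{eq:four}
I^\#(Y(C,C'),w)=H_{00}\oplus H_{10}\oplus H_{01}\oplus H_{11}.
\end{equation}
The first index is $0$ on $\im\pi_C$ and $1$ on $\ker\pi_C$, and the second refers to $\pi_{C'}$ in the same way. The isomorphisms in Lemma~\ref{lem:splitting} for one knot commute with the projection for the other, so we can identify each summand by applying the lemma twice.

\subsection{The complementary summand}

Let $N$ be the manifold obtained from the solid torus $N(C)$ by $(1,0)$-surgery on $J_+\cup J_-$. The $(0,0)$-surgery is $F\times S^1$, where $F$ is a once-punctured torus and the $S^1$ factor is $\ell$. Changing the coefficient on $J_+$ to $1$ amounts to cutting along a nonseparating vertical torus $R$ and regluing by a Dehn twist. Thus $N$ is obtained from $\Pi\times S^1$, where $\Pi$ is a pair of pants, by identifying two boundary tori to form $R$. The curve $w_C$ is homologous to one which meets $R$ once.

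Now let $X$ be a compact, connected, oriented 3-manifold whose boundary is a nonempty union of tori, and let $\gamma$ consist of one slope on each torus. We form a closed manifold $\hat X$ by attaching a copy of $N$ to each torus, with $\ell$ glued to $\gamma$. Let $w$ be the union of the curves $w_C$, and define
\[ V(X,\gamma)\subset I_*(\hat X)_w \]
to be the $2$-eigenspace of $\mu(\pt)$. It has a relative $\Z/4\Z$ grading. This is the sutured instanton homology of \cite[\S7]{km-excision}, computed from a closure of genus one.

The two eigenspaces of $\mu(\pt)$ are isomorphic, so Theorem~\ref{thm:scaduto} gives
\begin{equation}\label{eq:V}
\dim I_*(\hat X)_w=2\dim V(X,\gamma),\qquad I^\#(\hat X,w)\cong V(X,\gamma)\otimes H_*(S^3),
\end{equation}
where the isomorphism is relatively graded. In particular, suppose that the multicurve in \eqref{eq:four} is empty. Then each of $H_{10}$, $H_{01}$, $H_{11}$ has the form $V(X,\gamma)\otimes H_*(S^3)$, where $X$ is the exterior in $Y$ of $C$, $C'$, or $C\cup C'$ respectively, and $\gamma$ is given by the framings.

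\begin{lemma}\label{lem:excision}
The following hold as relatively $\Z/4\Z$-graded vector spaces.
\begin{enumerate}
\item The group $V(X,\gamma)$ depends only on $(X,\gamma)$, and is unchanged if we use $F\times S^1$ in place of $N$. Its dimension does not depend on the orientation of $X$.
\item Suppose that $X=X_1\cup(\Pi\times S^1)\cup X_2$, where the fibers of $\Pi\times S^1$ are glued to a slope of $\gamma_1$ on $\partial X_1$ and to a slope of $\gamma_2$ on $\partial X_2$. Let $\gamma$ consist of the remaining slopes of $\gamma_1$ and $\gamma_2$, together with the fiber on the third boundary torus of $\Pi\times S^1$. Then
\[ V(X,\gamma)\cong V(X_1,\gamma_1)\otimes V(X_2,\gamma_2). \]
\item If $X$ is the exterior of a two-component link $L\subset S^3$ and $\gamma$ consists of meridians, then $V(X,\gamma)\cong\KHI(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the excision theorem \cite[Theorem~7.7]{km-excision} for tori. It applies to two disjoint tori which each meet $w$ once, and which either lie in different components or are homologically independent in one. Cutting along them and regluing crosswise does not change the $2$-eigenspace of $\mu(\pt)$, where for a disjoint union we take the tensor product. The isomorphism is a cobordism map, so it is homogeneous.

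For (1), a change in the gluing of $N$ which preserves the slope $\ell$ extends over $\Pi\times S^1$. Any two versions of $\hat X$ therefore differ by cutting and regluing along the tori $R$. Such a regluing is an excision with a torus bundle, whose eigenspace is one-dimensional \cite[\S7.3]{km-excision}. Reversing the orientation of $\hat X$ dualizes its instanton homology.

For (2), apply excision to $\hat X_1\sqcup\hat X_2$, along the tori $R$ in the copies of $N$ attached to the two distinguished boundary components. The two copies of $\Pi\times S^1$ are joined into a single piece, which is of the form $(\Pi\times S^1)\cup N$ up to regluing along $R$. The result is thus a version of $\hat X$.

For (3), close up $X$ with two copies of $F\times S^1$ and apply excision along the two tori $R$. This replaces them with the product of $S^1$ and a twice-punctured torus, giving the closure that defines $\KHI(L)$ in \cite{km-alexander}.
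\end{proof}

\subsection{Comparison with Floer's groups}

The next result lets us compute $\nu$ using only framed instanton homology.

\begin{proposition}\label{prop:comparison}
Let $C$ be a framed knot in a homology sphere $Y$, and let $Y'=Y(C)$. Then
\begin{align*}
(1-i)\big(P(Y')-P(Y)\big)&=Q(Y')-Q(Y),\\
\dim I_*(Y')-\dim I_*(Y)&=\dim I^\#(Y')-\dim I^\#(Y).
\end{align*}
\end{proposition}

\begin{proof}
We use three facts from \cite{froyshov}. A negative definite cobordism of homology spheres with $H_1=0$ induces a degree-zero map on $\hat I_*$ which commutes with $u$. The invariant $h$ is monotone under such cobordisms. And the differences $\dim I_j-\dim\hat I_j$ depend only on $j$ and $h$.

The cobordisms $W_1$ and $W_2$ go in opposite directions, so $h(Y)=h(Y')$. Their composite induces $\pm\id$, as in Lemma~\ref{lem:splitting}. Hence
\[ \hat I_*(Y')\cong\hat I_*(Y)\oplus D \]
for some $\Z/8\Z$-graded $\C[u]$-module $D$, and
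\begin{equation}\label{eq:D}
\dim I_j(Y')=\dim I_j(Y)+\dim D_j\quad\text{for all }j.
\end{equation}

Let $v=\dim V(X,\ell)$, where $X$ is the exterior of $C$. Floer's exact triangle \cite{floer-surgery,braam-donaldson} relates $I_*(Y)$, $I_*(Y')$, and $I_*(Y^{1,0})_{w_C}$, and the last of these has dimension $2v$. Therefore $\dim D\leq2v$.

On the other hand, let $D'$ be the kernel of $u^2-64$ on $\bigoplus_{j=0}^3D_j$. Theorem~\ref{thm:scaduto} gives an absolutely graded isomorphism
\begin{equation}\label{eq:D-prime}
I^\#(Y')\cong I^\#(Y)\oplus\big(H_*(S^3)\otimes D'\big).
\end{equation}
Comparing this with Lemma~\ref{lem:splitting} and \eqref{eq:V}, we see that $\dim D'=v$. Since $u$ is invertible on $D$, we have $D_j\cong D_{j+4}$, and so $\dim\bigoplus_{j=0}^3D_j\leq v$. Thus $D'=\bigoplus_{j=0}^3D_j$, and both claims follow from \eqref{eq:D} and \eqref{eq:D-prime}.
\end{proof}

\section{Traces and surgery triangles}\label{sec:twisting}

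Let $K$ be a knot in a homology sphere $Y$. For $n\in\Z$ we write
\[ Y[n]=Y_{-1/n}(K),\qquad B=I^\#(Y_0(K),m). \]
Applying \eqref{eq:triangle} to the core of the surgery in $Y[n]$ gives exact triangles
\begin{equation}\label{eq:twist}
\cdots\to I^\#(Y[n])\xrightarrow{a_n}I^\#(Y[n+1])\xrightarrow{g_n}B\xrightarrow{f_n}I^\#(Y[n])\to\cdots.
\end{equation}
The third group is the same for all $n$, because in each case the meridian is isotopic in $Y_0(K)$ to the core $K^*$ of the $0$-surgery. We grade $B$ so that $g_0$ has degree zero.

\begin{lemma}\label{lem:degrees}
The maps $a_n$, $g_n$, and $f_n$ have degrees $0$, $2n$, and $2n-1$ mod $4$, respectively.
\end{lemma}

\begin{proof}
The claim for $a_n$ follows from \eqref{eq:degree}. Let $(W,\omega)\colon Y[n+1]\to Y[k]$ be the cobordism which induces $f_kg_n$. It is built from a collar of $Y_0(K)$ by attaching a 2-handle along $K^*$ on each side, with framings that differ by $n+1-k$. The two cores form a sphere $S$. If $\Sigma\subset Y_0(K)$ is a capped-off Seifert surface, then $S$ and $\Sigma$ are a basis of $H_2(W)$, with
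\[ \Sigma^2=0,\qquad S\cdot\Sigma=\pm1,\qquad S^2=\pm(n+1-k). \]
Thus $\chi(W)=2$ and $\sigma(W)=0$. Since $\omega\cdot\Sigma$ is odd, the coefficient of $S$ in $[\omega]$ is odd, and so $[\omega]^2\equiv S^2\pmod 2$. Now \eqref{eq:degree} says that
\[ \deg f_k+\deg g_n\equiv-3+2(n+1-k)\equiv2n+2k-1\pmod4. \]
Setting $n=0$ determines $\deg f_k$, and then $\deg g_n$ follows.
\end{proof}

\begin{lemma}\label{lem:trace-triangle}
Suppose that graded subspaces $H[n]\subset I^\#(Y[n])$, $H[n+1]\subset I^\#(Y[n+1])$, and $B'\subset B$ form an exact triangle under the maps of \eqref{eq:twist}.
\begin{enumerate}
\item[(a)] If $\dim H[n+1]=\dim H[n]+\dim B'$, then
\[ t(H[n+1])=t(H[n])+(-1)^n\,t(B'). \]
\item[(b)] If $\dim H[n]=\dim H[n+1]+\dim B'$, then
\[ t(H[n+1])=t(H[n])+(-1)^n\,i\,t(B'). \]
\item[(c)] If $\dim B'=\dim H[n]+\dim H[n+1]$, then
\[ (-1)^n\,t(B')=t(H[n+1])+i\,t(H[n]). \]
\end{enumerate}
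\end{lemma}

\begin{proof}
Restrict the maps to the given subspaces. By exactness and Lemma~\ref{lem:degrees},
\begin{align*}
t(H[n+1])&=t(\im a_n)+(-1)^n\,t(\im g_n),\\
t(H[n])&=t(\im a_n)-(-1)^n\,i\,t(B'/\im g_n).
\end{align*}
The three hypotheses say, respectively, that $g_n$ is surjective, that $g_n=0$, and that $a_n=0$.
\end{proof}

Our first application is to the figure eight knot itself.

\begin{lemma}\label{lem:solid-torus}
We have
\[ Q(S^3_{-1/n}(E))=\begin{cases}1,&n\text{ even},\\ i,&n>0\text{ odd},\\ -i,&n<0\text{ odd}.\end{cases} \]
If a slope $\gamma$ on the boundary of a solid torus has distance $k\geq1$ from the meridian, then $\dim V(S^1\times D^2,\gamma)=k$. If $k=2$, then $V(S^1\times D^2,\gamma)$ has trace zero.
\end{lemma}

\begin{proof}
Take $K=E$. By \eqref{eq:E-dims}, Lemma~\ref{lem:trace-triangle}(a) applies to the whole triangle for every $n\geq0$. The case $n=0$ and \eqref{eq:E-one} give $t(B)=i-1$. The formula follows by induction for $n\geq0$, and by reversing orientation for $n<0$.

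The manifold $S^3_{r/k}(E)$ is the infection of a lens space of order $|r|$ along the core of a Heegaard solid torus. The exterior of this core is a solid torus, on which the framing has distance $k$ from the meridian. As $r$ ranges over the nonzero integers prime to $k$, we obtain every such slope up to diffeomorphism. Lemma~\ref{lem:splitting}, \eqref{eq:V}, and \eqref{eq:E-dims} now give $2\dim V=2k$. When $k=2$ and $r=1$, they also show that $(1-i)\,t(V)$ is a unit multiple of $Q(S^3_{1/2}(E))-1=0$.
\end{proof}

\section{Thickened tori}\label{sec:tori}

Let $\gamma_0$ and $\gamma_1$ be slopes at distance $d\geq1$ on $T^2$, and suppose that some slope has distance one from both. Such a pair is determined by $d$ up to a possibly orientation-reversing diffeomorphism. We place $\gamma_j$ on $T^2\times\{j\}$ and write
\[ V_d=V\big(T^2\times[0,1],(\gamma_0,\gamma_1)\big). \]
The dimension of $V_d$ depends only on $d$, by Lemma~\ref{lem:excision}(1). This section is devoted to the following computation.

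\begin{proposition}\label{prop:tori}
We have $\dim V_d=2d+2$ for all $d\geq1$, and $t(V_1)=0$.
\end{proposition}

We begin with $d=1$, where conjugation symmetry is needed.

\begin{lemma}\label{lem:hopf}
The group $V_1$ has dimension $4$ and trace zero.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:excision}(3) identifies $V_1$ with $\KHI$ of the Hopf link. By \cite{km-alexander}, this is the sum of the generalized eigenspaces of a degree-$2$ operator $\mu(\bar\Sigma)$, and the eigenspaces for $2$, $0$, and $-2$ have Euler characteristics $1$, $-2$, and $1$ up to an overall sign. The skein exact triangle of \cite{km-alexander} relates this group to $\KHI$ of the unknot and the trefoil, which have dimensions $1$ and $3$. So $\dim V_1=4$, and the generalized kernel of $\mu(\bar\Sigma)$ is two-dimensional and lies in a single $\Z/2\Z$ grading. Lemma~\ref{lem:conjugation} now tells us that
\[ t(V_1)\in\{0,\pm2,\pm2i\}. \]

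Let $Y$ be the infection of $S^3$ along the $0$-framed Hopf link. This is the splice of $E$ with itself, so $Y\cong-Y$ and $Q(Y)$ is real. In the decomposition \eqref{eq:four} we have $H_{10}=H_{01}=0$ by \eqref{eq:unknot}, while $H_{11}\cong V_1\otimes H_*(S^3)$. Therefore $Q(Y)-1$ is a power of $i$ times $(1-i)\,t(V_1)$. Of the five possible values of $t(V_1)$, only $0$ makes this real.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tori}]
Let $K_0\subset S^3_{-1}(E)$ be the core of the surgery, which is a genus one knot with exterior $X_E$. If $m$ and $\ell$ are the meridian and longitude of $K_0$, then the meridian of $E$ is $m+\ell$. Consider the knot
\[ K=K_0\#K_0\subset Y=S^3_{-1}(E)\#S^3_{-1}(E), \]
which bounds a surface of genus two.

The surgery $Y_n(K)$ is a union of two copies of $X_E$, glued so that the curves $m$ match and the second longitude is identified with $-(nm+\ell)$. In the coordinates of the first copy, the two longitudes of $E$ have slopes $\ell$ and $nm+\ell$, while the two meridians of $E$ have slopes $m+\ell$ and $(n-1)m+\ell$. For $n\geq3$, we can thus view $Y_n(K)$ as the infection of a lens space of order $n$ along the cores of both Heegaard solid tori. Each framing has distance $n-1$ from the meridian of the opposite solid torus. The two framings have distance $n-2$ from each other, and distance one from $m$. By \eqref{eq:four} and Lemma~\ref{lem:solid-torus},
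\begin{equation}\label{eq:dim-n}
\dim I^\#(Y_n(K))=n+4(n-1)+2\dim V_{n-2}.
\end{equation}

For $n\geq3$, the first map in \eqref{eq:triangle-n} vanishes by the adjunction inequality. Since $\dim I^\#(Y)=9$, this means that
\[ \dim I^\#(Y_{n+1}(K))=\dim I^\#(Y_n(K))+9. \]
Substituting \eqref{eq:dim-n} gives $\dim V_{n-1}=\dim V_{n-2}+2$ for all $n\geq3$, and Lemma~\ref{lem:hopf} completes the proof.
\end{proof}

\section{The counterexample}\label{sec:example}

Let $S^3=U\cup_TU'$ be the genus one Heegaard splitting. We choose coordinates on $H_1(T)$ so that $(0,1)$ bounds a disk in $U$, $(1,0)$ bounds a disk in $U'$, and the curve $(p,q)$ is the torus knot $T(p,q)$ with surface framing $pq$. We define framed knots
\begin{itemize}
\item $C\subset U$, the curve $(3,1)$ pushed into $U$, and
\item $C'_n\subset U'$, the curve $(3n+2,3)$ pushed into $U'$, for $n\in\Z$,
\end{itemize}
each with its surface framing. Let
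\[ Z[n]=S^3(C,C'_n),\qquad Z=Z[1]. \]
Thus $Z$ is obtained by infecting along a $3$-framed unknot and a $15$-framed $T(5,3)$. The goal of this section is the following more precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:Z}
The homology sphere $Z$ is irreducible, and it bounds a smooth acyclic 4-manifold without 3-handles. It satisfies
\[ Q(Z)=1+2i,\qquad (b_0,b_1,b_2,b_3)(Z)=(31,23,32,22). \]
\end{theorem}

We first dispose of the topological claims.

\begin{lemma}\label{lem:acyclic}
The manifold $Z$ is irreducible and bounds a smooth acyclic 4-manifold without 3-handles.
\end{lemma}

\begin{proof}
The link $C\cup C'_1$ has linking number $\pm9$, so its exterior is irreducible and has incompressible boundary. The same is true of $X_E$, and hence $Z$ is irreducible.

Write $Z=M\cup_TM'$, where $M=U(C)$ and $M'=U'(C'_1)$. Consider the Dehn twist
\[ \varphi(p,q)=(p,q)+(p-q)\cdot(1,1) \]
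of $T$ along the curve $\beta=(1,1)$. It satisfies
\[ \varphi(0,1)=(-1,0),\qquad \varphi(3,1)=(5,3). \]
So $\varphi$ extends to an orientation-reversing diffeomorphism $U\to U'$, which takes $C$ to $C'_1$ together with the framing curves. Since $E$ is amphichiral and invertible, $\varphi$ also extends to an orientation-reversing diffeomorphism $M\to M'$.

It follows that $Z$ is obtained from the double $\partial(M\times[0,1])$ by cutting along $T$ and regluing by $\varphi^{\pm1}$. This is $\pm1$-surgery on $\beta$ relative to the surface framing. Therefore $Z$ bounds the manifold $W$ given by attaching one 2-handle to $M\times[0,1]$ along $\beta$. Now $M$ has the homology of $U$, and $\beta$ generates $H_1(M)\cong\Z$, so $W$ is acyclic. Since $M$ has nonempty boundary, $M\times[0,1]$ can be built from handles of index at most $2$.
\end{proof}

To compute $Q(Z)$, we decompose each $I^\#(Z[n])$ into summands $H_{st}[n]$ as in \eqref{eq:four}. The first index refers to $C$ and the second to $C'_n$.

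\begin{lemma}\label{lem:table}
These summands have the following dimensions and traces.
\[
\begin{array}{c|ccccccc}
 & H_{00}[n] & H_{10}[n] & H_{01}[-1] & H_{01}[0] & H_{01}[1] & H_{11}[1] & H_{11}[2]\\ \hline
\dim & 1 & 6 & 6 & 12 & 30 & 180 & 72\\
t & 1 & -1+i & -1-i & 0 & & & 0
\end{array}
\]
\end{lemma}

\begin{proof}
With absolute gradings, we have
\begin{align*}
H_{00}[n]&\cong I^\#(S^3),\\
H_{00}[n]\oplus H_{10}[n]&\cong I^\#(S^3(C)),\\
H_{00}[n]\oplus H_{01}[n]&\cong I^\#(S^3(C'_n)).
\end{align*}
The knots $C$ and $C'_{-1}$ are unknots with framings $3$ and $-3$. The first three columns thus follow from \eqref{eq:unknot}, \eqref{eq:E-dims}, and Lemma~\ref{lem:solid-torus}.

The exterior of $T(p,q)$ is the union of $U$, $U'$, and a copy of $\Pi\times S^1$ whose fiber is the surface framing. This fiber has distances $|p|$ and $|q|$ from the two meridians. By Lemma~\ref{lem:excision}(2) and Lemma~\ref{lem:solid-torus}, we have
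\[ \dim H_{01}[n]=2\cdot|3n+2|\cdot3. \]
When $n=0$, one tensor factor comes from a slope at distance $2$, so $t(H_{01}[0])=0$.

Similarly, the exterior of $C\cup C'_n$ has the form
\[ U\cup(\Pi\times S^1)\cup(T^2\times[0,1])\cup(\Pi\times S^1)\cup U', \]
with fibers $(3,1)$ and $(3n+2,3)$. Each fiber has distance $3$ from the meridian of the adjacent solid torus. For $n=1$ the fibers are at distance $d=4$, and both have distance one from $(2,1)$. For $n=2$ they are at distance $d=1$. Applying Lemma~\ref{lem:excision}(2) twice, we find in both cases that
\[ H_{11}[n]\cong A\otimes V_d\otimes A'\otimes H_*(S^3) \]
as relatively graded vector spaces, where $\dim A=\dim A'=3$. The last two columns now follow from Proposition~\ref{prop:tori}.
\end{proof}

The two missing traces come from the surgery triangles.

\begin{proposition}\label{prop:traces}
We have $t(H_{01}[1])=-1+i$ and $t(H_{11}[1])=2$.
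\end{proposition}

\begin{proof}
Let $K\subset T$ be the curve $(1,0)$. In $S^3$ it bounds a meridional disk of $U'$, which misses $C$ and meets $C'_0$ in three points. Doing $(-1/n)$-surgery on $K$ adds $n$ positive full twists to these three strands. This turns the framed knot $C'_0$ into $C'_n$ and leaves $C$ alone. Hence $Z[n]$ is $(-1/n)$-surgery on $K\subset Z[0]$, in agreement with the notation of Section~\ref{sec:twisting}.

The triangles \eqref{eq:twist} come from handles attached away from $C$ and $C'_0$. By Lemma~\ref{lem:splitting}, each is therefore a direct sum of four exact triangles
\[ \cdots\to H_{st}[n]\to H_{st}[n+1]\to B_{st}\to\cdots, \]
where $B=\bigoplus B_{st}$ is the decomposition \eqref{eq:four} for the $0$-surgery on $K$.

We start with $st=01$. The triangle for $n=-1$ gives $\dim B_{01}\leq6+12$, and the one for $n=0$ gives $\dim B_{01}\geq30-12$. So $\dim B_{01}=18$. Lemma~\ref{lem:trace-triangle}(c), applied with $n=-1$, says that
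\[ -t(B_{01})=0+i(-1-i), \]
and hence $t(B_{01})=-1+i$. Then Lemma~\ref{lem:trace-triangle}(a) with $n=0$ gives
\[ t(H_{01}[1])=t(H_{01}[0])+t(B_{01})=-1+i. \]

Next we determine $B_{11}$. The $0$-framing of $K$ is its framing in the separating torus $T$. The $0$-surgery is therefore the connected sum of the Dehn fillings of $U(C)$ and $U'(C'_0)$ along $K$. The first summand is $S^3(C)\cong S^3_{-1/3}(E)$. Calling the second one $Y'$, we have
\[ B\cong I^\#(S^3(C))\otimes I^\#(Y',m). \]
By naturality, $\pi_C$ acts on the first factor and $\pi_{C'_0}$ acts on the second. On the first factor, $\im\pi_C$ is a line in grading $0$, while $\ker\pi_C$ has dimension $6$ and trace $-1+i$. It follows that
\[ \dim B_{11}=6\cdot18=108,\qquad t(B_{11})=(-1+i)\,t(B_{01})=-2i. \]

Since $180=72+108$, we can now apply Lemma~\ref{lem:trace-triangle}(b) with $st=11$ and $n=1$. It says that
\[ 0=t(H_{11}[2])=t(H_{11}[1])-i\cdot(-2i)=t(H_{11}[1])-2, \]
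as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
The topological claims are Lemma~\ref{lem:acyclic}. Lemma~\ref{lem:table} and Proposition~\ref{prop:traces} give
\begin{align*}
Q(Z)&=1+(-1+i)+(-1+i)+2=1+2i,\\
\dim I^\#(Z)&=1+6+30+180=217.
\end{align*}
Since $Z$ is obtained from $S^3$ by two infections and $I_*(S^3)=0$, Proposition~\ref{prop:comparison} tells us that
\[ P(Z)=\frac{2i}{1-i}=-1+i,\qquad \dim I_*(Z)=216. \]
In other words, $b_0-b_2=-1$, $b_1-b_3=1$, and $b_0+b_1+b_2+b_3=108$. This already shows that $\nu(Z)=-2$.

The remaining relation comes from the Casson invariant, normalized so that $\lambda=\frac12\chi(I_*)$ \cite{taubes}. Infection along an $n$-framed knot is the same as splicing with the core of the surgery in $S^3_{-1/n}(E)$, which has $\lambda=n$. The Casson invariant is additive under splicing \cite{boyer-nicas}, so
\[ b_0-b_1+b_2-b_3=\lambda(Z)=3+15=18. \]
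These four equations have the unique solution $(31,23,32,22)$.
\end{proof}

\section{Applications to homology cobordism}\label{sec:cobordism}

We conclude by computing the effect of connected sums with $Z$.

\begin{theorem}\label{thm:unbounded}
Let $Y$ be a homology sphere, and let $Y^{(n)}=Y\#(\#^nZ)$. Then $Y^{(n)}$ is homology cobordant to $Y$, and
\[ \nu(Y^{(n)})=\nu(Y)-\operatorname{Im}\Big(Q(Y)\big((1+2i)^n-1\big)\Big). \]
These integers are unbounded above and below as $n\to\infty$.
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:acyclic}. The manifold $Y^{(n)}$ is obtained from $Y$ by $2n$ successive infections, and $Q(Y^{(n)})=Q(Y)(1+2i)^n$. Proposition~\ref{prop:comparison} thus gives
\begin{equation}\label{eq:sum-formula}
(1-i)\big(P(Y^{(n)})-P(Y)\big)=Q(Y)\big((1+2i)^n-1\big).
\end{equation}
Combining this with \eqref{eq:nu-P} proves the formula for $\nu$.

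The real and imaginary parts of $Q(Y)$ add up to $\dim I^\#(Y)$ mod $2$. This dimension is odd by Theorem~\ref{thm:scaduto}, so $Q(Y)\neq0$. The number $(1+2i)/(1-2i)=(-3+4i)/5$ is not an algebraic integer, so it is not a root of unity. The arguments of $Q(Y)(1+2i)^n$ are therefore dense in the circle, while their absolute values tend to infinity. Their imaginary parts are then unbounded in both directions.
\end{proof}

\end{document}
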